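\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Pf}{\mathfrak{Pf}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ka}{K_{\mathrm{alg}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\co}{cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dlog}{dlog}

\title{Descent of totally decomposable orthogonal involutions along field extensions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

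\begin{document}
\maketitle

\begin{abstract}
We give a descent criterion for totally decomposable orthogonal involutions in characteristic two which holds for all separable and all modular extensions.
We determine the Galois types for which it reduces to conditions on the corestriction and the Pfister invariant.
Along an arbitrary extension, a descent yields a totally decomposable one after tensoring with a matrix algebra, but not in general.
\end{abstract}

\section{Introduction}

A {\it descent} to a subfield $F$ of a central simple $K$-algebra with involution $(A,\sigma)$ is an $F$-algebra with involution whose scalar extension to $K$ is isomorphic to $(A,\sigma)$.
Suppose that the characteristic is $2$, that $\sigma$ is orthogonal and that $(A,\sigma)$ is totally decomposable.
Such an algebra is classified by $A$ and by the Pfister invariant $\Pf(A,\sigma)$ (see \cite{dolphin} and \cite{mn}), and one would like to read off its descent properties from these two invariants.

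For finite extensions with $K^2\subseteq F$, a criterion was found by Mahmoudi and Nokhodkar \cite[(6.2)]{mn}.
For separable quadratic extensions, Nokhodkar \cite[(7.3)]{quad} proved the equivalence of three conditions: a descent exists; a totally decomposable descent exists; $\co_{K/F}(A)$ splits and $\Pf(A,\sigma)$ is extended from $F$.
He later showed that if $\sigma$ is anisotropic and $K/F$ is separable algebraic, then every descent is totally decomposable \cite[(4.4)]{sep}.
The latter statement is false for isotropic involutions by an example of Dolphin \cite[(9.4)]{dolphin}, and it gives no criterion for a descent to exist.

In this work we ask how much of \cite[(7.3)]{quad} is true for an arbitrary extension $K/F$.
Let $E\subseteq K$ be the field of values of $\Pf(A,\sigma)$.
In \S\ref{sec-arb} we show that every descent is split by the field $\sqrt{E\cap F}$.
This settles the problem for all extensions, up to a tensor factor $(M_{2^m}(K),t)$ (see (\ref{stable})).

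In \S\ref{sec-pf} and \S\ref{sec-main} we assume that
\begin{equation}\label{star}
K^2\text{ and }F\text{ are linearly disjoint over }K^2\cap F.\tag{$*$}
\end{equation}
This holds for every separable extension, algebraic or not, and for every modular extension.
Our main result (\ref{main}) states that the following are then equivalent, whether $\sigma$ is isotropic or not:
(1) $(A,\sigma)$ has a descent.
(2) $(A,\sigma)$ has a totally decomposable descent.
(3) $\Pf(A,\sigma)$ is extended from $F$, and the Brauer class of $A$ is extended from a class split by $\sqrt{E\cap F}$.

The last two sections show that this statement can be neither simplified nor freed of its hypothesis.
In \S\ref{sec-cor} we prove that the condition on $A$ in (3) can be replaced by corestriction conditions if $K$ has odd degree over a separable subextension of degree at most $2$ (see (\ref{cores})).
For every other Galois type of finite separable extension, we construct an example in which both $A$ and $\Pf(A,\sigma)$ descend but $(A,\sigma)$ does not (see (\ref{sharp})).
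These results rest on a study of relative Brauer groups in \S\ref{sec-br}.
In \S\ref{sec-ex} we show that without (\ref{star}) the implication $(1)\Rightarrow(2)$ remains true in degree at most $4$, and fails in degree $8$ for a finite purely inseparable extension.
We do not determine all the extensions for which this implication holds.

\section{Preliminaries}
All fields have characteristic $2$ and all involutions are of the first kind.
The extension $K/F$ is arbitrary unless we say otherwise, and we work inside an algebraic closure $\Ka$ of $K$.
For a subfield $M$ we write $M^2$ for the field of squares and $\sqrt M$ for the field of square roots of elements of $M$.
Brauer equivalence is denoted by $\sim$ and the transpose involution by $t$.

For an algebra with involution $(B,\tau)$ put $\alt(B,\tau)=\{x+\tau(x)\mid x\in B\}$.
This subspace commutes with scalar extension, and it does not contain $1$ if $\tau$ is orthogonal \cite[(2.6)]{knus}.

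For $a\in K$ and $b\in K^\times$, the quaternion algebra $[a,b)_K$ is generated by $u,v$ with $u^2+u=a$, $v^2=b$ and $uv+vu=v$.
Replacing $u$ by $u+a$ gives $[a,b)_K\simeq[a^2,b)_K$.
The involution fixing $u$ and $v$ is orthogonal of discriminant $bK^{\times2}$, and we write $[a,b)^o_K$ for the resulting algebra with involution.
Every quaternion algebra with orthogonal involution has this form (see \cite[\S2 and (4.5)]{quad}).
Thus the {\it totally decomposable} $K$-algebras with orthogonal involution are the products
\begin{equation}\label{dec}
\textstyle(A,\sigma)\simeq\bigotimes_{i=1}^n[a_i,\alpha_i)_K^o.
\end{equation}
{\it From now on $(A,\sigma)$ denotes such an algebra, of degree $2^n$.}
Its {\it Pfister invariant} is the bilinear form
\[\Pf(A,\sigma)=\lla\alpha_1,\dots,\alpha_n\rra=\langle1,\alpha_1\rangle\otimes\dots\otimes\langle1,\alpha_n\rangle.\]
By \cite[(7.5)]{dolphin} it is independent of the decomposition, and it is isotropic if and only if $\sigma$ is.
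The set of values $\mathfrak b(x,x)$ of a bilinear form $\mathfrak b$ is denoted by $Q(\mathfrak b)$.
We put
\[E=Q(\Pf(A,\sigma))=K^2(\alpha_1,\dots,\alpha_n).\]
Then $\sigma$ is isotropic if and only if $[E:K^2]<2^n$.
Also, $A$ is split by $\sqrt E$.
The algebra with involution $\Ad(\pi)$ adjoint to a bilinear Pfister form $\pi$ is totally decomposable, with Pfister invariant $\pi$.

We use the following three known results.

\begin{thm}[{\cite[(6.5)]{mn}}]\label{class}
Two totally decomposable algebras with orthogonal involution are isomorphic if their underlying algebras are isomorphic and their Pfister invariants are isometric.
\end{thm}

\begin{thm}[{\cite[Ch. VII, Theorem 28]{albert}}]\label{albert}
Let $M$ be a field and let $\beta_1,\dots,\beta_n\in M^\times$.
A central simple $M$-algebra split by $M(\sqrt{\beta_1},\dots,\sqrt{\beta_n})$ is Brauer equivalent to $\bigotimes_{i=1}^n[a_i,\beta_i)_M$ for some $a_i\in M$.
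\end{thm}

\begin{lem}[{\cite[p. 909]{arason}; see \cite[(5.5) and (6.2)]{quad}}]\label{iso}
Two isotropic bilinear $n$-fold Pfister forms $\pi,\pi'$ with $Q(\pi)=Q(\pi')$ are isometric.
\end{lem}

All our totally decomposable descents will come from the next lemma.

\begin{lem}\label{build}
Let $P\subseteq K$ be a purely inseparable extension of $F$.
Suppose that $\Pf(A,\sigma)\simeq\lla\beta_1,\dots,\beta_n\rra_K$ with $\beta_i\in F^\times$, and that $A\sim C_K$ for a central simple $P$-algebra $C$ split by $P(\sqrt{\beta_1},\dots,\sqrt{\beta_n})$.
Then $(A,\sigma)$ has a totally decomposable descent to $F$.
\end{lem}

\begin{proof}
By (\ref{albert}) we have $C\sim\bigotimes_i[a_i,\beta_i)_P$ with $a_i\in P$.
After squaring the $a_i$ sufficiently often, we may assume that $a_i\in F$.
The scalar extension of $\bigotimes_i[a_i,\beta_i)^o_F$ to $K$ has the same degree, Brauer class and Pfister invariant as $(A,\sigma)$.
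Now apply (\ref{class}).
\end{proof}

\section{Descent along an arbitrary extension}\label{sec-arb}
For a central simple $F$-algebra with orthogonal involution $(B,\tau)$, set
\begin{align*}
J(B,\tau)&=\{x\in B\mid\tau(x)x\in\alt(B,\tau)\},\\
S(B,\tau)&=\{x\in B\mid\tau(x)x\in F+\alt(B,\tau)\}.
\end{align*}
The set $S(B,\tau)$ was introduced in \cite{ts}.
For $x_i\in B$ and $c_i\in F$, the element $x=\sum c_ix_i$ satisfies
\begin{equation}\label{add}
\textstyle\tau(x)x\equiv\sum c_i^2\,\tau(x_i)x_i\pmod{\alt(B,\tau)}.
\end{equation}
Hence both sets are subspaces.
Since $\tau(y)\alt(B,\tau)y\subseteq\alt(B,\tau)$ for $y\in B$, the space $J(B,\tau)$ is a right ideal.

Fix a decomposition (\ref{dec}), with generators $u_i,v_i$ for the $i$th factor.
For $T\subseteq\{1,\dots,n\}$ put $u_T=\prod_{i\in T}u_i$ and $v_T=\prod_{i\in T}v_i$.
As in \cite{mn}, consider the commutative algebra $\Phi=K[v_1,\dots,v_n]$.
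Its elements are symmetric and their squares form the field $E$.
Let $s:\Phi\to K$ be the linear map with $s(1)=1$ and $s(v_T)=0$ for $T\neq\emptyset$.
The bilinear form $s(xy)$ on $\Phi$ is isometric to $\Pf(A,\sigma)$.
If $i\in T$, then $v_T=u_iv_T+\sigma(u_iv_T)$.
Therefore
\begin{equation}\label{s}
x\equiv s(x)\pmod{\alt(A,\sigma)}\qquad\text{for }x\in\Phi.
\end{equation}

\begin{lem}\label{J}
The codimension of $J(A,\sigma)$ in $A$ is $2^n[E:K^2]$.
If $\sigma$ is anisotropic, then $\Phi$ is a field and $S(A,\sigma)=\Phi$.
\end{lem}

\begin{proof}
The algebra $Z=K[u_1,\dots,u_n]$ consists of symmetric elements, so $\Trd(zy)=0$ for $z\in Z$ and $y\in\alt(A,\sigma)$.
The form $\Trd(zz')$ on $Z$ is nondegenerate, being a tensor product of forms with matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.
Hence $Z\cap\alt(A,\sigma)=0$.
The elements $u_T^2=\prod_{i\in T}(u_i+a_i)$ form a basis of $Z$, so they are linearly independent modulo $\alt(A,\sigma)$.

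Every $x\in A$ is uniquely of the form $\sum_T\phi_Tu_T$ with $\phi_T\in\Phi$.
By (\ref{add}) we have $\sigma(x)x\equiv\sum_T\phi_T^2u_T^2$, where $\phi_T^2\in K$.
Let $\mathfrak m$ be the kernel of the surjective $K$-algebra homomorphism $\Phi\to\sqrt E$, $\phi\mapsto\sqrt{\phi^2}$.
Then $x\in J(A,\sigma)$ if and only if $\phi_T\in\mathfrak m$ for all $T$, and $x\in S(A,\sigma)$ if and only if $\phi_T\in\mathfrak m$ for all $T\neq\emptyset$.
The ideal $\mathfrak m$ has codimension $[E:K^2]$ in $\Phi$, and it is zero if $\sigma$ is anisotropic.
Both claims follow.
\end{proof}

\begin{prop}\label{nec}
If $(B,\tau)$ is a descent of $(A,\sigma)$ to $F$, then $B$ is split by $\sqrt{E\cap F}$ and $E=K^2(E\cap F)$.
\end{prop}

\begin{proof}
For a field $M$ between $F$ and $\Ka$ write $J_M=J((B,\tau)_M)$.
Then $J_M=J_{\Ka}\cap B_M$.
Fix a basis $(e_i)$ of $B$, and let $w_{ij}\in F$ be the coordinates of $\tau(e_i)e_i$ in a basis of $B/\alt(B,\tau)$.
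By (\ref{add}), $\sum c_ie_i$ lies in $J_{\Ka}$ if and only if $\sum_ic_i\sqrt{w_{ij}}=0$ for all $j$.
So the subspace $J_{\Ka}$ is defined over $\sqrt F$.

By (\ref{J}), both $J_{\sqrt E}$ and $J_{\Ka}$ have codimension $2^n$.
So $J_{\Ka}$ is also defined over $\sqrt E$.
The coordinates of its reduced echelon basis thus lie in
\[L=\sqrt E\cap\sqrt F=\sqrt{E\cap F}.\]
It follows that $B_L/J_L$ is a $B_L$-module of dimension $2^n=\deg B$, so $B_L$ is split.
Moreover, $J_{KL}$ has codimension $2^n$.
Applying (\ref{J}) over $KL$ gives $E\subseteq(KL)^2=K^2(E\cap F)$, and the other inclusion is clear.
\end{proof}

\begin{thm}\label{stable}
For an arbitrary extension $K/F$ the following conditions are equivalent:
\begin{itemize}
\item[(1)] $(A,\sigma)\otimes(M_{2^m}(K),t)$ has a descent to $F$ for some $m\geq0$.
\item[(2)] $(A,\sigma)\otimes(M_{2^m}(K),t)$ has a totally decomposable descent to $F$ for some $m\geq0$.
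\item[(3)] $E=K^2(E\cap F)$, and $A\sim B_K$ for a central simple $F$-algebra $B$ split by $\sqrt{E\cap F}$.
\end{itemize}
\end{thm}

\begin{proof}
The factor $(M_{2^m}(K),t)=\Ad(\lla1,\dots,1\rra)$ changes neither $E$ nor the Brauer class.
So $(1)\Rightarrow(3)$ follows from (\ref{nec}), while $(2)\Rightarrow(1)$ is trivial.

$(3)\Rightarrow(2)$:
Choose $\beta_1,\dots,\beta_l\in E\cap F^\times$ which generate $E$ over $K^2$ and whose square roots generate a splitting field of $B$.
Appending copies of $1$, we may take $l>n$.
Put $m=l-n$.
Both $\lla\beta_1,\dots,\beta_l\rra_K$ and the Pfister invariant of $(A,\sigma)\otimes(M_{2^m}(K),t)$ are $l$-fold Pfister forms with field of values $E$.
They are isotropic since $[E:K^2]<2^l$, hence isometric by (\ref{iso}).
Apply (\ref{build}) with $P=F$.
\end{proof}

\begin{cor}\label{pi}
Let $K/F$ be any purely inseparable extension and let $\sigma$ be isotropic.
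Then $(A,\sigma)$ has a descent to $F$ if and only if it has a totally decomposable one, if and only if $E=K^2(E\cap F)$.
\end{cor}

\begin{proof}
In view of (\ref{nec}), suppose that $E=K^2(E\cap F)$.
Write $E=K^2(\beta_1,\dots,\beta_n)$ with $\beta_i\in F^\times$.
Then $\Pf(A,\sigma)\simeq\lla\beta_1,\dots,\beta_n\rra_K$ by (\ref{iso}), and (\ref{build}) applies with $P=K$ and $C=A$.
\end{proof}

\section{Descent of the Pfister invariant}\label{sec-pf}
We write $F'=K\cap\sqrt F$, so that $F'^2=K^2\cap F$.

\begin{rem}\label{examples}
Condition (\ref{star}) is trivially satisfied if $K^2\subseteq F$.
It holds for separable extensions by Mac Lane's criterion.
It is also the case $i=1$ of the definition of a {\it modular} extension, which requires $K^{2^i}$ and $F$ to be linearly disjoint over their intersection for all $i$.
A finite purely inseparable extension is modular if and only if it is a tensor product of simple extensions \cite{sweedler}.

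If $P/F$ satisfies (\ref{star}) and $K/P$ is separable, then $K/F$ satisfies (\ref{star}).
Indeed, elements of $F$ which are linearly independent over $P^2\cap F$ remain so over $P^2$, and then over $K^2$.
\end{rem}

The next lemma was proved for separable algebraic extensions in \cite[(3.5)]{sep}.

\begin{lem}\label{base}
Let $(B,\tau)$ be a central simple $F$-algebra with orthogonal involution.
If $K/F$ satisfies {\rm(\ref{star})}, then $S((B,\tau)_K)=S((B,\tau)_{F'})\otimes_{F'}K$.
\end{lem}

\begin{proof}
Only the inclusion $\subseteq$ needs proof.
Let $(c_j)$ be a basis of $K$ over $F'$.
The $c_j^2$ are linearly independent over $K^2\cap F$, hence over $F$ by (\ref{star}).
Let $x=\sum c_jx_j\in S((B,\tau)_K)$ with $x_j\in B_{F'}$.
As $F'^2\subseteq F$, (\ref{add}) shows that $\tau(x_j)x_j$ is congruent to some $y_j\in B$ modulo $\alt((B,\tau)_{F'})$.
Using (\ref{add}) again, we get $\sum c_j^2y_j\in(F+\alt(B,\tau))\otimes_FK$.
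Hence $y_j\in F+\alt(B,\tau)$, that is, $x_j\in S((B,\tau)_{F'})$ for every $j$.
\end{proof}

The following fact is known (see \cite{gp}); we include its short proof.

\begin{lem}\label{unital}
Let $L/M$ be a field extension of degree $2^n$ with $L^2\subseteq M$, and let $s:L\to M$ be linear with $s(1)=1$.
Then there are $w_1,\dots,w_n\in L^\times$ such that the form $s(xy)$ on $L$ is isometric to $\lla w_1^2,\dots,w_n^2\rra$.
\end{lem}

\begin{proof}
Suppose that $L_i=M(w_1,\dots,w_i)$ has degree $2^i<2^n$ and that $s$ vanishes on all nonempty products of distinct elements among $w_1,\dots,w_i$.
Choose $w_{i+1}\neq0$ with $s(w_{i+1}L_i)=0$.
Then $w_{i+1}\notin L_i$ because $s(1)=1$, and the same properties hold for $i+1$.
For $i=n$, the $2^n$ products form the required orthogonal basis.
\end{proof}

\begin{prop}\label{pf}
Suppose that $K/F$ satisfies {\rm(\ref{star})}.
If $(A,\sigma)$ has a descent to $F$, then $\Pf(A,\sigma)\simeq\lla\beta_1,\dots,\beta_n\rra_K$ for some $\beta_i\in F^\times$.
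\end{prop}

\begin{proof}
If $\sigma$ is isotropic, use (\ref{nec}) to write $E=K^2(\beta_1,\dots,\beta_n)$ with $\beta_i\in F^\times$, and apply (\ref{iso}).

Let $\sigma$ be anisotropic and identify $(A,\sigma)$ with $(B,\tau)_K$ for a descent $(B,\tau)$.
By (\ref{J}) and (\ref{base}) we have $\Phi=L\otimes_{F'}K$, where $L=\Phi\cap B_{F'}$.
As $\Phi$ is a field, $L$ is a field of degree $2^n$ over $F'$.
Put $W=B/\alt(B,\tau)$ and recall that $1\neq0$ in $W$.
Let $x\in L$.
The class of the scalar $x^2=\sigma(x)x$ in $W\otimes_FK$ lies in $W$ by (\ref{add}), so $x^2\in F$.
The class of the scalar $s(x)$ lies in $W\otimes_FF'$ by (\ref{s}), so $s(x)\in F'$.
Thus $\Pf(A,\sigma)$ is extended from the $F'$-bilinear form $s(xy)$ on $L$.
By (\ref{unital}) this form is $\lla w_1^2,\dots,w_n^2\rra$ with $w_i\in L^\times$, and we have seen that $w_i^2\in F$.
\end{proof}

Applying this to $\Ad(\pi)$ we obtain the following.

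\begin{cor}\label{form}
Suppose that $K/F$ satisfies {\rm(\ref{star})}.
If a bilinear Pfister form $\pi$ over $K$ is extended from a symmetric bilinear form over $F$, then it is extended from a Pfister form over $F$.
\end{cor}

\section{Separable and modular descent}\label{sec-main}

\begin{thm}\label{main}
Let $K/F$ be an extension satisfying {\rm(\ref{star})}, for instance a separable or a modular extension.
Let $(A,\sigma)$ be a totally decomposable $K$-algebra with orthogonal involution and let $E=Q(\Pf(A,\sigma))$.
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $(A,\sigma)$ has a descent to $F$.
\item[(2)] $(A,\sigma)$ has a totally decomposable descent to $F$.
\item[(3)] $\Pf(A,\sigma)$ is extended from a symmetric bilinear form over $F$, and $A\sim B_K$ for a central simple $F$-algebra $B$ split by $\sqrt{E\cap F}$.
\end{itemize}
If $\sigma$ is isotropic, the condition on $\Pf(A,\sigma)$ in $(3)$ may be replaced by $E=K^2(E\cap F)$.
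\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ combines (\ref{nec}) and (\ref{pf}).

$(3)\Rightarrow(2)$:
By (\ref{form}), $\Pf(A,\sigma)\simeq\lla\beta_1,\dots,\beta_n\rra_K$ with $\beta_i\in F^\times$.
Condition (\ref{star}) identifies $K^2\otimes_{F'^2}F$ with a subring of $K$, and $E$ with $K^2\otimes_{F'^2}F'^2(\beta_1,\dots,\beta_n)$.
Hence
\begin{equation}\label{cap}
E\cap F=F'^2(\beta_1,\dots,\beta_n).
\end{equation}
So $B_{F'}$ is split by $F'(\sqrt{\beta_1},\dots,\sqrt{\beta_n})$, and (\ref{build}) applies with $P=F'$.

Finally, if $\Pf(A,\sigma)$ is extended from $F$, then $E$ is spanned over $K^2$ by elements of $F$.
For isotropic $\sigma$ the converse follows from (\ref{iso}).
\end{proof}

Since $E$ is the set of squares of $\Phi$, the equality $E=K^2(E\cap F)$ holds whenever $\Phi$ is extended from an $F$-algebra whose squares lie in $F$.
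The last assertion thus extends the part of \cite[(7.3)]{quad} which is specific to isotropic involutions.

\section{Some properties of relative Brauer groups}\label{sec-br}
In this section $K/F$ is finite separable, with Galois closure $N$.
We put $\Gamma=\Gal(N/F)$ and $H=\Gal(N/K)$, and call $(\Gamma,H)$ the {\it Galois type} of $K/F$.
Let $X=\Gamma/H$, and let $I$ be the kernel of the augmentation map $\FF_2[X]\to\FF_2$.
The group of Brauer classes over $F$ of order at most $2$ is denoted by $\Br_2(F)$, and the subgroup of those split by $M$ by $\Br_2(M/F)$.

For a finite extension $L/F$ with $L^2\subseteq F$, we study the equality
\begin{equation}\label{sum}
\Br_2(KL/F)=\Br_2(K/F)+\Br_2(L/F).
\end{equation}
The analogous question for Witt kernels of multiquadratic extensions is treated in \cite{al}.
For biquadratic $K/F$, the indecomposable algebra constructed by Qu\'eguiner-Mathieu and Tignol \cite{qt} shows that (\ref{sum}) can fail.

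\begin{lem}\label{lift}
The equality {\rm(\ref{sum})} holds if and only if every $\Gamma$-homomorphism $I\to N^\times/(NL)^{\times2}$ lifts to a $\Gamma$-homomorphism $I\to N^\times/N^{\times2}$.
It holds in particular if $I$ is a direct summand of a permutation $\FF_2[\Gamma]$-module of finite dimension.
\end{lem}

\begin{proof}
Let $F_s$ be the separable closure of $F$, with Galois group $\mathcal G$.
Then $LF_s$ is the separable closure of $L$.
Put $U=F_s^\times/F_s^{\times2}$ and $U'=F_s^\times/(LF_s)^{\times2}$.
Squaring gives compatible exact sequences
\[1\to F_s^\times\to F_s^\times\to U\to1,\qquad1\to(LF_s)^\times\to F_s^\times\to U'\to1.\]
By Hilbert's Theorem 90, for every finite separable extension $M/F$ we have
\begin{align*}
H^0(M,U)&=M^\times/M^{\times2},&H^0(M,U')&=M^\times/(ML)^{\times2},\\
H^1(M,U)&=\Br_2(M),&H^1(M,U')&\subseteq\Br(ML).
\end{align*}
The projection $U\to U'$ induces a surjection on $H^0$ and scalar extension on $H^1$.
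The map $H^1(F,U)\to H^1(F,U')$ has kernel $\Br_2(L/F)$.
It is onto, because $\mathrm{cd}_2\,\mathcal G\leq1$ in characteristic $2$ \cite[II, \S2.2]{serre}.

For $W=U$ or $U'$, let $R(W)$ be the kernel of $H^1(F,W)\to H^1(K,W)$.
Then $R(U)=\Br_2(K/F)$, and the preimage of $R(U')$ in $H^1(F,U)$ is $\Br_2(KL/F)$.
So (\ref{sum}) holds if and only if $R(U)\to R(U')$ is onto.
The exact sequence
\[0\to W\to\Hom(\FF_2[X],W)\to\Hom(I,W)\to0\]
and Shapiro's lemma give an exact sequence
\[H^0(K,W)\to\Hom_\Gamma(I,H^0(N,W))\to R(W)\to0,\]
natural in $W$.
As $H^0(K,U)\to H^0(K,U')$ is onto, the first assertion follows.

For a subgroup $\Delta\subseteq\Gamma$ we have $\Hom_\Gamma(\FF_2[\Gamma/\Delta],H^0(N,W))=H^0(N^\Delta,W)$.
Hence permutation modules, and their direct summands, have the lifting property.
\end{proof}

\begin{lem}\label{perm}
The module $I$ is a direct summand of a permutation $\FF_2[\Gamma]$-module of finite dimension if and only if there is a subgroup $H_0\supseteq H$ with $[\Gamma:H_0]\leq2$ and $[H_0:H]$ odd.
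\end{lem}

\begin{proof}
Suppose that $H_0$ exists.
The projection $\FF_2[X]\to\FF_2[\Gamma/H_0]$ has a $\Gamma$-linear section, sending a point to the sum of its fibre.
Let $V$ be its kernel.
Then $V$ is a direct summand of $\FF_2[X]$, and $I\simeq V$ or $I\simeq V\oplus\FF_2$.

For the converse we may assume that $|X|$ is even, since otherwise $H_0=\Gamma$ works.
Let $\Sigma$ be a Sylow $2$-subgroup of $\Gamma$.
The size of each $\Sigma$-orbit in $X$ is divisible by the $2$-part of $|X|$.
Transitive permutation modules of $\Sigma$ over $\FF_2$ are indecomposable.
By the Krull--Schmidt theorem, $I$ therefore has a basis permuted by $\Sigma$.
Since $\dim I$ is odd, some basis vector $v$ is fixed.

The coordinate function of $v$ is a $\Sigma$-invariant linear form on $I$.
It is induced by a function $f:X\to\FF_2$, unique up to a constant.
So there is a homomorphism $\chi:\Sigma\to\FF_2$ with
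\[f(gx)=f(x)+\chi(g)\qquad\text{for }g\in\Sigma,\ x\in X.\]
The vector $v$ is a sum of $\Sigma$-orbits, so some orbit $O$ satisfies $\sum_{x\in O}f(x)=1$.
As $|O|$ is even, $f$ is not constant on $O$, hence $\chi\neq0$.
Then $f$ takes the value $1$ on exactly half of $O$, which forces $|O|=2$.
In particular $|X|\equiv2\pmod4$.

If $\chi(g)=0$, then $g$ fixes both points of $O$.
If $\chi(g)=1$, then $g$ has no fixed point in $X$.
Thus $\chi$ takes equal values on elements of $\Sigma$ which are conjugate in $\Gamma$.
By the focal subgroup theorem \cite[Ch. 7, (3.4)]{gor}, $\chi$ extends to a homomorphism $\Gamma\to\FF_2$.
Let $H_0$ be its kernel.
Every element of $H$ of $2$-power order has a fixed point and is conjugate into $\Sigma$, so it lies in $H_0$.
Hence $H\subseteq H_0$, and $[H_0:H]=|X|/2$ is odd.
\end{proof}

\begin{prop}\label{generic}
Let $(\Gamma,H)$ be a Galois type for which no subgroup $H_0$ as in {\rm(\ref{perm})} exists.
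Then there are an extension $K/F$ of this type and a finite extension $L/F$ with $L^2\subseteq F$ for which {\rm(\ref{sum})} fails.
\end{prop}

\begin{proof}
The group $\Gamma$ acts faithfully on $X$, hence on the polynomial ring $D=\FF_2[x_{ij}\mid i,j\in X]$ by permuting the variables.
Let $N$ be the fraction field of $D$, and put $F=N^\Gamma$ and $K=N^H$.
Grade $D$ by the group $I$, giving $x_{ij}$ the weight $i+j\in I$.
These weights span $I$.
Let $D_0$ be the part of weight $0$ and let $M$ be its fraction field.
Then $M$ is $\Gamma$-stable and contains $N^2$, so $M=N^2(M\cap F)$ by Galois descent.
The field $L=\sqrt{M\cap F}$ is finite over $F$ and satisfies $(NL)^2=M$.
Sending $w\in I$ to the class of a monomial of weight $w$ defines a $\Gamma$-homomorphism $\lambda:I\to N^\times/M^\times$.

The group $N^\times$ is free abelian on the irreducible polynomials, which are permuted by $\Gamma$.
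Define a $\Gamma$-homomorphism $\rho:N^\times\to I$ by sending an irreducible polynomial to its weight if it is homogeneous for our grading, and to $0$ otherwise.
We claim that $\rho(M^\times)=0$.

Let $0\neq f\in D_0$ and write $f=g^2p_1\cdots p_k$ with distinct irreducible $p_l$.
For a linear form $\chi$ on $I$, let $\partial_\chi$ be the derivation of $D$ which multiplies each monomial of weight $w$ by $\chi(w)$.
From $\partial_\chi f=0$ we get $p_l\mid\partial_\chi p_l$.
Comparing total degrees gives $\partial_\chi p_l\in\{0,p_l\}$.
As this holds for all $\chi$, each $p_l$ is homogeneous.
So $\rho(f)$ is the weight of $f$, which is $0$.
This proves the claim.

Thus $\rho$ induces a left inverse of $\lambda$.
If $\lambda$ lifted to the permutation module $N^\times/N^{\times2}$, then $I$ would be a direct summand of the submodule spanned by finitely many orbits of irreducible polynomials.
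This contradicts (\ref{perm}).
By (\ref{lift}), the equality (\ref{sum}) fails.
\end{proof}

\section{The corestriction criterion}\label{sec-cor}

\begin{thm}\label{cores}
Let $F\subseteq P\subseteq K_0\subseteq K$, where $P/F$ is purely inseparable and satisfies {\rm(\ref{star})}, $K_0/P$ is separable of degree at most $2$, and $[K:K_0]$ is odd.
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $(A,\sigma)$ has a descent to $F$.
\item[(2)] $(A,\sigma)$ has a totally decomposable descent to $F$.
\item[(3)] $\Pf(A,\sigma)$ is extended from a symmetric bilinear form over $F$, we have $A\sim\co_{K/K_0}(A)_K$, and $\co_{K/P}(A)$ splits if $K_0\neq P$.
\end{itemize}
\end{thm}

\begin{proof}
By (\ref{examples}), $K/F$ satisfies (\ref{star}).
So $(1)$ and $(2)$ are equivalent by (\ref{main}), and they imply the condition on $\Pf(A,\sigma)$.
If $(B,\tau)$ is a descent, then $B$ has exponent at most $2$.
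Hence $\co_{K/K_0}(A)\sim B_{K_0}$, and $\co_{K/P}(A)$ splits if $[K:P]$ is even.
This proves $(1)\Rightarrow(3)$.

$(3)\Rightarrow(2)$:
By (\ref{form}), $\Pf(A,\sigma)\simeq\lla\beta_1,\dots,\beta_n\rra_K$ with $\beta_i\in F^\times$.
For a separable quadratic extension $K_0/P$, the sequence $\Br_2(P)\to\Br_2(K_0)\xrightarrow{\co}\Br_2(P)$ is exact (see \cite[Theorem 2.1]{qt}).
So whether $K_0=P$ or not, the class of $\co_{K/K_0}(A)$ is extended from some $b\in\Br_2(P)$, and $[A]=b_K$.
Put $L=P(\sqrt{\beta_1},\dots,\sqrt{\beta_n})$.
Then $KL=\sqrt E$ splits $b$.
By (\ref{lift}) and (\ref{perm}), applied to $K/P$, we have $b\in\Br_2(K/P)+\Br_2(L/P)$.
Hence $[A]$ is extended from $\Br_2(L/P)$, and (\ref{build}) applies.
\end{proof}

The equivalence of $(1)$--$(3)$ in \cite[(7.3)]{quad} is the case where $P=F$ and $K=K_0$ is quadratic over $F$.
For $K=P$ we find that, along a modular purely inseparable extension, $(A,\sigma)$ descends if and only if its Pfister invariant does.
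The quadratic case of this is in \cite[(3.6)]{quad}.

Among finite separable extensions, the range of (\ref{cores}) is optimal.

\begin{thm}\label{sharp}
For a Galois type $(\Gamma,H)$ the following conditions are equivalent:
\begin{itemize}
\item[(1)] For every extension $K/F$ of this type, a totally decomposable $K$-algebra with orthogonal involution $(A,\sigma)$ has a descent to $F$ as soon as $\Pf(A,\sigma)$ is extended from $F$ and $A\simeq B_K$ for a central simple $F$-algebra $B$ of exponent at most $2$.
\item[(2)] There is a subgroup $H_0\supseteq H$ with $[\Gamma:H_0]\leq2$ and $[H_0:H]$ odd.
\end{itemize}
In particular, $(1)$ fails whenever $4$ divides $[\Gamma:H]$.
For Galois extensions it holds if and only if $4\nmid|\Gamma|$.
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ follows from (\ref{cores}) with $P=F$.

Suppose that $(2)$ fails.
Take $K/F$ and $L$ as in (\ref{generic}), and choose $b\in\Br_2(KL/F)$ outside $\Br_2(K/F)+\Br_2(L/F)$.
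Write $L=F(\sqrt{\beta_1},\dots,\sqrt{\beta_n})$ with $\beta_i\in F^\times$.
Appending copies of $1$, we may assume that $b$ is represented by an algebra $B$ of degree $2^n$.
By (\ref{albert}), $B_K\simeq\bigotimes_i[a_i,\beta_i)_K$ for some $a_i\in K$.
Put $(A,\sigma)=\bigotimes_i[a_i,\beta_i)^o_K$.
Its Pfister invariant is extended from $F$, and $\sqrt{E\cap F}=L$ by (\ref{cap}), since $F'=F$.
If $(C,\tau)$ were a descent, then $[C]\in\Br_2(L/F)$ by (\ref{nec}), while $b-[C]\in\Br_2(K/F)$.
This contradicts the choice of $b$.

For the last assertion, recall that a group of order $2m$ with $m$ odd has a subgroup of index $2$.
\end{proof}

\section{Descent along non-modular extensions}\label{sec-ex}

\begin{prop}\label{four}
Let $K/F$ be any extension and let $\deg A\leq4$.
If $(A,\sigma)$ has a descent to $F$, then it has a totally decomposable one.
\end{prop}

\begin{proof}
Let $(B,\tau)$ be a descent.
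We may assume that $\deg B=4$.
By \cite[(3.7)]{kps}, an orthogonal involution on an algebra of degree $4$ is decomposable if and only if its discriminant is trivial.
So the discriminant of $\tau$ is represented by an element of $K^2\cap F=F'^2$, and $(B,\tau)_{F'}$ is totally decomposable.
The extension $F'/F$ satisfies (\ref{star}).
By (\ref{main}), $(B,\tau)_{F'}$ has a totally decomposable descent to $F$, which is also a descent of $(A,\sigma)$.
\end{proof}

Our final example shows that the hypotheses on the extension in (\ref{main}), on $\sigma$ in (\ref{pi}) and on the degree in (\ref{four}) cannot be omitted.
We write $\dlog c=dc/c$.
By a theorem of Kato \cite{kato}, the differential form $\dlog c_1\wedge\dots\wedge\dlog c_n$ depends only on the isometry class of $\lla c_1,\dots,c_n\rra$.

\begin{exm}\label{example}
We construct a finite extension $K/F$ with $K^4\subseteq F$ and an anisotropic $3$-fold Pfister form $\pi$ over $K$ such that $\Ad(\pi)$ has a descent to $F$, but no totally decomposable descent.

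{\it The fields.}
Write $\FF_4=\FF_2(\eta)$ with $\eta^2+\eta=1$, and consider the rational function field
\[K_1=\FF_4(x,y,z,p,q,r,w,\bar p,\bar q,\bar r,\bar w).\]
Let the bar denote the automorphism of order $2$ which sends $\eta$ to $\eta+1$, fixes $x,y,z$ and exchanges the other variables as the notation indicates.
Let $K$ be its fixed field.
Set
\[a=x(p^2+q^2y),\quad b=y(r^2+w^2a),\quad\mu=q^2xy/a,\quad\nu=w^2ay/b.\]
Then $p^2=(1+\mu)a/x$, $q^2=\mu a/(xy)$, $r^2=(1+\nu)b/y$ and $w^2=\nu b/(ay)$.
So the eleven elements $x,y,z,a,b,\mu,\nu,\bar a,\bar b,\bar\mu,\bar\nu$ generate over $\FF_4$ a field containing $K_1^2$.
In particular, they are algebraically independent.
Put
\[k=\FF_4(x^2,y^2,\mu^2,\nu^2,\bar\mu^2,\bar\nu^2),\qquad F_1=k(z,a,b,\bar a,\bar b),\qquad F=F_1\cap K.\]
The fields $k$ and $F_1$ are stable under the bar, and $K_1^4\subseteq F_1$.
Hence $F_1=F(\eta)$, $K_1=K(\eta)$, and $K/F$ is finite with $K^4\subseteq F$.

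{\it The descent.}
Put $\gamma=z^2+z+1$ and $\pi=\lla x,y,\gamma\rra$.
This form is anisotropic over $K$, since $dx\wedge dy\wedge d\gamma\neq0$ in $\Omega^3_{K_1}$.
The nonzero values of a $1$-fold Pfister form are similarity factors, so over $K_1$ we have $\lla x,y\rra\simeq\lla a,y\rra\simeq\lla a,b\rra$.
Let $\mathfrak b$ be the $8$-dimensional form over $F$ obtained from $(z+\eta)\lla a,b\rra$ by transfer along the trace of $F_1/F$.
The transfer of $\langle z+\eta\rangle$ has matrix $\left(\begin{smallmatrix}1&z+1\\z+1&z\end{smallmatrix}\right)$ in the basis $(1,\eta)$, so it is isometric to $\langle1,\gamma\rangle$.
The projection formula for $K_1/K$ now gives $\mathfrak b_K\simeq\langle1,\gamma\rangle\otimes\lla x,y\rra\simeq\pi$.
Thus $\Ad(\mathfrak b)$ is a descent of $\Ad(\pi)$.

{\it Differential forms.}
In $\Omega^1_{F_1/k}$, let $W$ be the span of $\alpha=\dlog a$, $\beta=\dlog b$, $\bar\alpha=\dlog\bar a$ and $\bar\beta=\dlog\bar b$.
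Together with $\dlog\gamma=dz/\gamma$, these four forms are a basis of $\Omega^1_{F_1/k}$.
As $k\subseteq K_1^2$, there is a natural $F_1$-linear map $\Omega^*_{F_1/k}\to\Omega^*_{K_1}$.
It satisfies
\[\alpha\mapsto\dlog x+\mu\dlog y,\qquad\beta\mapsto\dlog y+\nu(\dlog x+\mu\dlog y),\]
and the conjugate formulas.
Put $\omega=\dlog x\wedge\dlog y$ and $m=\mu+\bar\mu$.
Then
\begin{align*}
\alpha\wedge\beta&\mapsto\omega,&\alpha\wedge\bar\alpha&\mapsto m\omega,&\alpha\wedge\bar\beta&\mapsto(1+\bar\nu m)\omega,\\
\bar\alpha\wedge\bar\beta&\mapsto\omega,&\beta\wedge\bar\beta&\mapsto(\nu+\bar\nu+\nu\bar\nu m)\omega,&\bar\alpha\wedge\beta&\mapsto(1+\nu m)\omega,
\end{align*}
and $\bigwedge^3W$ is mapped to $0$.
The squarefree monomials in $m,\nu,\bar\nu$ are linearly independent over $F_1$.
Therefore the elements of $\bigwedge^2W$ with image $\omega$ are exactly
\begin{equation}\label{pre}
f\,\alpha\wedge\beta+(1+f)\,\bar\alpha\wedge\bar\beta,\qquad f\in F_1.
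\end{equation}

{\it There is no totally decomposable descent.}
Otherwise $\pi\simeq\lla c_1,c_2,c_3\rra_K$ with $c_i\in F^\times$.
In $\Omega^3_{F_1/k}$ write
\[\dlog c_1\wedge\dlog c_2\wedge\dlog c_3=\xi_2\wedge\dlog\gamma+\xi_3,\qquad\textstyle\xi_j\in\bigwedge^jW.\]
The left side and $\dlog\gamma$ are invariant under the bar and $W$ is stable, so $\xi_2$ is invariant.
The left side is decomposable and $W$ is a hyperplane, so two of its three factors can be chosen in $W$.
Hence $\xi_2$ is decomposable.
By Kato's theorem, the image of the left side in $\Omega^3_{K_1}$ is $\omega\wedge\dlog\gamma$.
It follows that $\xi_2$ has image $\omega$, so it is of the form (\ref{pre}).
Such a form is decomposable only if $f(1+f)=0$.
Thus $\xi_2$ equals $\alpha\wedge\beta$ or $\bar\alpha\wedge\bar\beta$.
Neither is invariant under the bar, which is a contradiction.
\end{exm}

\end{document}
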